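\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{When Can You Fold a Tilted Map?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given horizontal and vertical creases on a rectangle, each labeled mountain or
valley, can they all be folded by a sequence of simple folds? For an
axis-parallel rectangle this can be decided in polynomial time. We prove that
for every other fixed rational slope of the rectangle, the problem is strongly
NP-complete. This holds in all six standard models: one-layer, some-layers and
all-layers, each with finite or infinite fold lines.

The result answers the questions of Arkin et al.\ about orthogonally convex
paper, convex paper and tilted rectangles. It also settles the one case missing
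from the classification of orthogonal crease patterns by Akitaya et al., namely
infinite all-layers folding of fully assigned patterns.
\end{abstract}

\section{Introduction}

\begin{quote}
A map is not the territory it represents \dots

\hfill --- A. Korzybski, \emph{Science and Sanity}
\end{quote}

A \emph{simple fold} turns part of a flat-folded sheet through $180^\circ$ about
a line. Arkin et al.~\cite{map} asked which mountain-valley patterns can be
folded completely by such moves. For orthogonal patterns, whose creases are
horizontal and vertical, they found that the shape of the paper matters. The
problem is easy on an axis-parallel rectangle and NP-complete on an orthogonal
polygon. They left open the shapes in between, and named three: orthogonally
convex polygons, convex polygons, and rectangles that are not axis-parallel.
We show that the last and most special of these is already hard.

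\paragraph{Motivation.}
Simple folds model machines that bend sheet material along one line at a time.
The known hardness proofs for assigned orthogonal patterns cut the sheet into an
elaborate shape whose parts obstruct one another. One might therefore hope to
plan efficiently for plain rectangular stock. Our results show that this depends
on the alignment of the stock with the creases.

\paragraph{Related Work.}
Akitaya, Demaine and Ku~\cite{hard} strengthened the weak NP-hardness results of
\cite{map} to strong NP-hardness, and introduced the models with infinite fold
lines. For infinite all-layers folds, Akitaya et al.~\cite{infinite} gave a
linear-time algorithm for unassigned orthogonal patterns, proved hardness for
partially assigned ones, and posed the fully assigned case as their main open
problem. The closest work is \cite{mixed}. It repairs a flaw in the reductions
of \cite{map,hard}, and classifies orthogonal patterns on one-dimensional,
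axis-parallel rectangular and arbitrary paper in every case except that same one.

We borrow three ideas. Encoding numbers as displacements of a narrow piece of
paper comes from \cite{map}, and its use with \textsc{3-Partition} from
\cite{hard}. The principle that an all-layers fold must lay creases on matching
creases is from \cite{map}. Our last two reductions follow the lock-and-key
plan used for wire bending by Arkin, Fekete and Mitchell~\cite{clips}. Our proofs
do not rely on any of the earlier reductions.

\paragraph{Summary of Our Results.}
Fix any nonzero rational slope for the long sides of the rectangle. We prove
that simple foldability of orthogonal mountain-valley patterns is strongly
NP-complete in the following models (see Table~\ref{results}):
\begin{enumerate}
\item[(1)] the three infinite models (Theorem~\ref{thm-inf});
\item[(2)] the finite some-layers and all-layers models (Theorem~\ref{thm-all});
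\item[(3)] the finite one-layer model (Theorem~\ref{thm-one}).
\end{enumerate}
From (1) we also obtain hardness of the infinite all-layers model on orthogonal
polygons, and on a square with creases at multiples of $45^\circ$
(Corollary~\ref{cor-inf}).

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\bf Paper & \bf Infinite all-layers & \bf Other five models\\ \hline
Axis-parallel rectangle & polynomial \cite{map,hard} & polynomial \cite{map,hard}\\
Tilted rectangle & \bf NP-complete & \bf NP-complete\\
Convex or orthogonally convex & \bf NP-complete & \bf NP-complete\\
Orthogonal polygon & \bf NP-complete & NP-complete \cite{map,hard,mixed}\\ \hline
\end{tabular}
\caption{Simple foldability of fully assigned orthogonal patterns. Bold entries
are new. All hardness results are strong.}
\label{results}
\end{table}

\section{Definitions}

A \emph{simple fold} of a flat-folded sheet selects a line and some unfolded
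creases lying on it. The paper must have a two-coloring that changes color
exactly across these creases. One color class, which may lie on both sides of
the line, rotates rigidly by $180^\circ$ about it without passing through the
other class. Each selected crease must receive its assigned direction. Creases
are never unfolded. A \emph{solution} is a sequence of simple folds that folds
every crease.

At each point of the line, consider the layers that cross the line there. A
\emph{some-layers} fold may crease any number of them, a \emph{one-layer} fold
at most one, and an \emph{all-layers} fold either none or all. These are the
\emph{finite} models. The \emph{infinite} models add the requirement that
wherever some layer crosses the line, at least one is creased. The finite folds
of \cite{map} run along a single segment and through outermost layers. The
solutions that we construct in the finite models have this property, so our
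results hold under that convention too.

All six problems are in NP. A solution has at most one fold per crease, and it
can be checked by maintaining the positions and overlap order of the facets.
All our instances have polynomially bounded integer coordinates after scaling.

\paragraph{Strips and chords.}
Reflecting or stretching the plane along an axis does not affect the foldability
of an orthogonal pattern. We may therefore take the paper to be a \emph{strip}
whose long sides lie on $y=x\pm w$ and whose short sides have a fixed negative
slope. \emph{Row} $t$ and \emph{column} $t$ are its intersections with $y=t$ and
$x=t$. A creased row is an \emph{H-chord}, and a creased column is a
\emph{V-chord}. Each chord has an \emph{earlier} side, where the coordinate is
smaller, and a \emph{later} side. Every fold creases whole chords, because the
number of color changes around a crossing of two chords is even.

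A folded state places $(x,y)$ at $(X(x),Y(y))$, where $X$ and $Y$ have slope
$\pm1$ and turn at the folded V-chords and H-chords respectively. The paper is
face up where $X'Y'=1$. The midline $y=x$ becomes a path of diagonal segments,
and a segment of this path will also denote the paper around it. Compass
directions refer to the plane, while ``on top'' and ``underneath'' refer to the
layer order. Two interior points of facets \emph{overlap} if they have the same
image.

\paragraph{Signs.}
Let $\alpha=1$ on valleys and $\alpha=-1$ on mountains. The \emph{twist} of an
H-chord is $\alpha X'$, and that of a V-chord is $\alpha Y'$. The twist
determines the sense in which the later side rotates relative to the earlier
side. The \emph{sign} of a chord at a point $p$ is its twist if $p$ is north or
east of its line, and the negative of its twist if $p$ is south or west.

\begin{lemma}\label{sign}
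Suppose that a fold creases exactly one chord $c$ separating a point $a$ from a
later point $b$.
\begin{enumerate}
\item[(a)] If $a$ and $b$ overlap at $p$, just before or just after the fold,
then $p$ is not on the line of $c$.
\item[(b)] For an overlap just before the fold, $b$ is on top precisely if $c$
has sign $+1$ at $p$. For an overlap just after it, $b$ is on top precisely if
$c$ has sign $-1$ at $p$.
\item[(c)] Suppose that they overlap at $p$ after the fold, and that the next
fold to crease a chord between them creases just one such chord $c'$. Then $c$
and $c'$ have opposite signs at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a horizontal valley on paper with $X'=Y'=1$. The color class of $b$
rises north of the line and sinks south of it. It must therefore start on top
in the north and underneath in the south, and it lands on top in the south and
underneath in the north. This is (b). The other cases follow by reversing the
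direction, turning the state over, or exchanging the axes. Two flat layers
cannot exchange order across the line, which gives (a). Between the two folds
in (c), the paper joining $a$ to $b$ moves rigidly, so (c) follows from (b).
\end{proof}

We say that an overlap \emph{pins} every chord that lies between its two layers
along the strip and whose line passes through its interior. By (a), such a chord
cannot have been folded alone as the last of the chords between these layers.

A fold of one chord is \emph{free} if its two sides do not overlap beforehand.
Such a fold is collision-free in either direction, and no other layer crosses
the chord. Each of the following conditions makes the fold of an H-chord free;
V-chords are symmetric.
\begin{enumerate}
\item[(F1)] The two sides lie on opposite sides of the line.
\item[(F2)] Points on different sides with equal $X$ lie in the same column, and
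no folded H-chord is within distance $w$. (Rows on different sides with equal
$Y$ are then more than $2w$ apart, so they meet no common column.)
\item[(F3)] After the fold, no point of one side is the mirror image in the line
of a point of the other side.
\end{enumerate}

\section{Infinite Simple Folds}\label{sec-inf}

We reduce from \textsc{Independent Set} \cite{gj}: does a graph on vertices
$1,\dots,n$ with edge set $E$ have an independent set of size $n'\le n$?
The H-chords form a \emph{memory}, which stores many copies of a vertex set, and
a \emph{counter}. The V-chords read the copies in turn, and each reading forces
the counter to advance. The counter runs out unless the stored set is large and
independent.

\subsection{Construction}

Put $p_a=2a^2$, $B=2p_n+2$ and $q=2B+2n$. Let $r$ be the least positive integer
such that
\[
m=2^r\ge(2|E|+2)K,\qquad\text{where } K=q(B+r+2)+1 .
\]
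These numbers are polynomially bounded. For $\xi\in\{0,1\}^B$ define
$f_0=n'-\sum_a\xi_{p_a}$, and for each edge $e=ab$ define
$f_e=\xi_{p_a}+\xi_{p_b}-1$. Form a list $L_1,\dots,L_{m+1}$ of affine
functions. It starts with $Kf_0,(K-1)f_0,\dots,f_0,0$, continues with
$f_e,2f_e,\dots,Kf_e,\dots,f_e,0$ for each edge, and is padded with zeros. Write
\[
L_j-L_{j+1}=\beta_j+\sum_h\gamma_{jh}\xi_h .
\]
Then $\gamma_{jh}\in\{-1,0,1\}$, $|\beta_j|\le n$ and $|L_j-L_{j+1}|\le n$.
Finally put $N=qm$, $G=100N^2$ and $D=4GN$.

\paragraph{H-chords.}
The counter consists of valleys at $0$ and at $\pm g_i$, where $g_i=Gi+i^2$ for
$1\le i\le N$. Let $\pi(s)$ be the number of $i\ge1$ with $g_i\le s$. The strip
starts at $-g_N-2G$.

Let $\nu(j)$ be the exponent of $2$ in $j$. Put $b_1=G/2$ and
$b_{j+1}=b_j+qG+2\nu(j)$. The memory has $m$ \emph{blocks}. Block $j$ has a
\emph{center} at $D+b_j$, and two chords of \emph{index} $h$ at $D+b_j\pm h$ for
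each $1\le h\le B$. Midway between consecutive centers is a \emph{separator}.
The strip ends at $D+b_m+qG/2+r$, which is less than $D+GN$.

The memory can be folded in half $r$ times along separators, and then once along
the centers. We call these $r+1$ folds the \emph{setup}. They bring all chords
of index $h$ onto one line. Assign directions so that the setup can be made on
the unfolded strip, and so that afterwards the chords of index $h$ all appear as
valleys if $|\{a:p_a<h\}|$ is even, and all as mountains otherwise.

\paragraph{V-chords.}
Let $S=qG(m-1)+G$, $U=D+2S+1$, $\delta=1/(100U^2)$ and $w=\delta/4$. The
V-chords are at
\[
v_k=\frac D2+\frac14+\frac k2+\delta k|k|\qquad(-U\le k\le U).
\]
Their gaps increase strictly away from $v_0$. Each interval between consecutive
integers in their range contains two of them, except the leftmost, which
contains one.

Once the $v_i$ with $|i|<k$ are folded, $v_k$ and $v_{-k}$ lie on a line that
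meets no other column. Folding them together is \emph{probe} $k$. It is possible
precisely when they appear with the same direction. This depends only on the
parity of the number of folded H-chords between them. By choosing directions we
can thus make each probe \emph{demand} either parity.

\paragraph{Demands.}
For $0\le s\le S$, \emph{stage} $s$ consists of probes $D+2s$ and $D+2s+1$. They
enclose the integers in $[-s+1,D+s]$ and $[-s,D+s]$ respectively. We \emph{mark}
the following stages:
\begin{itemize}
\item each $s$ for which $D+s$ is a center or a separator;
\item exactly $1-\gamma_{jh}$ of the two stages $b_j\pm h$, for each $j$ and $h$;
\item the $e_j$ stages following $b_j+B$, where
$e_j=q+2\beta_j-\sum_h(1-\gamma_{jh})\in[0,2q]$.
\end{itemize}
Let $M(s)$ count the marked stages after $s$. Probes $1,\dots,D$ demand even
parity, and probe $D+1$ demands odd parity. For $s\ge1$, the two probes of stage
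$s$ demand the parities of
\[
N+M(s)+\pi(s-1)\qquad\text{and}\qquad N+M(s)+\pi(s).
\]

\emph{Round} $j$ consists of the stages with $G/4<s-qG(j-1)\le G$. It contains
the stages of block $j$ and its $e_j$ extra marks, and no separator. Throughout
the round, and in the stage just before it, $\pi(s)=q(j-1)$.

Given a state of the memory, call stage $s$ \emph{costly} if exactly one of the
following holds: $s$ is marked; $D+s$ is a folded chord. Suppose that the setup
is complete, and let $\xi$ record which indices are folded. Index $h$ accounts
for $1-\gamma_{jh}+2\gamma_{jh}\xi_h$ costly stages of round $j$. The round
therefore has
\begin{equation}\label{cost}
C_j(\xi)=q+2(L_j-L_{j+1})(\xi)\le 2q
\end{equation}
costly stages, and no stage outside the rounds is costly.

\subsection{Forced Order}

\begin{lemma}\label{vorder}
The three infinite models have the same solutions for this pattern. In each
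solution the vertical folds are $v_0$ and then probes $1,\dots,U$, in this order.
\end{lemma}

\begin{proof}
Suppose that $v_k$, with $k\ge1$, is folded before $v_{k-1}$. When $v_{k-1}$ is
folded, its line also contains the column $t=2v_k-v_{k-1}$, which is not a
chord. In an infinite model, the image of this column must meet that of some
chord $v_i$. All positions are multiples of $\delta>2w$, so $Y(t)=Y(v_i)$.
As $Y$ turns only at integers, $t\equiv\pm v_i\pmod2$. Reducing modulo $1/4$
gives $(k+1)^2-2=i^2$, which is impossible modulo $4$. The same argument applies
for $k\le-1$. So the V-chords are folded outward from $v_0$, and the folded ones
are always consecutive.

We also have $v_k\not\equiv\pm v_{-k}\pmod2$, so these two chords always have
disjoint images. They lie on one line when their turn comes, so both must be
creased. This gives the stated order.

Now consider two rows $t<t'$ on the line of an H-chord. They are integers of
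equal parity. If $X(t)=X(t')$, then there are folded V-chords between them, and
the alternating sum of their positions is the integer $(t\pm t')/2$. But an
alternating sum of consecutive $v_k$ is never an integer. With an odd number of
terms, it is within $1/50$ of an odd multiple of $1/4$. With an even number, it
differs from a multiple of $1/2$ by a nonzero amount of at most $1/50$. Hence
$|X(t)-X(t')|\ge\delta$, and the rows have disjoint images.

Thus, as long as the vertical folds follow the stated order, no two layers on a
fold line meet. The three models then allow the same folds.
\end{proof}

From now on we use the infinite all-layers model. Its folds turn over a
half-plane, so they cause no collisions.

\begin{lemma}\label{horder}
In a solution, the counter is folded in the order $0,\pm g_1,\dots,\pm g_N$.
The memory is folded by the setup, followed by folds that each crease all chords
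of some indices.
\end{lemma}

\begin{proof}
Two uncreased rows with equal $Y$ keep equal $Y$, and are creased together or
not at all. So no unfolded chord may come level with a row that is not a chord.
Folding $g_i$ before $g_{i-1}$ (where $g_0=0$) would bring $g_{i-1}$ level with
such a row, namely $2g_i-g_{i-1}$. The negative side is symmetric. This proves
the first claim.

Let $c$ be the first memory chord folded. If $c$ is before the middle of the
memory, the mirror image of the last chord in $c$ falls between the counter and
the memory, which is forbidden. If $c$ is after the middle, that mirror image
must be a memory chord other than the first. The margin at the end of the strip
is longer than every gap within the memory. So the preceding chord is mirrored
into this margin, which is also forbidden. Hence $c$ is the middle separator.

This fold identifies the two halves. The first half has the same form with $r$
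reduced by one, so induction applies, down to the fold along the centers. After
that, chords of equal index are level.
\end{proof}

Consider the moment of the second probe of stage $s\ge1$. The chord $0$ is
folded or not; let $\eta(s)\in\{1,0\}$ record which. Let $\kappa(s)$ count the
folded pairs $\pm g_i$, let $\mu(s)$ count the folded memory chords at positions
at most $D+s$, and put $\lambda=\max(\kappa,\pi)$. The probe encloses
$\eta+\kappa+\min(\kappa,\pi)+\mu$ folded chords. Its demand is therefore
\begin{equation}\label{parity}
\eta(s)+\lambda(s)+\mu(s)\equiv N+M(s)\pmod 2 .
\end{equation}

\subsection{Correctness}

\begin{lemma}\label{inf-if}
If the graph has an independent set $I$ of size $n'$, the pattern has a solution.
\end{lemma}

\begin{proof}
Fold the chord $0$ and make the setup. For $a=1,\dots,n$, fold index $h_a$, where
$h_a=p_a$ if $a\in I$ and $h_a=p_a+1$ otherwise. Put $h_0=p_0=0$. Fold $a$ lays
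the indices strictly between $h_{a-1}$ and $h_a$, which lie in $(p_{a-1},p_a]$,
onto indices in $(p_a,p_{a+1}-3]$ that are at most $B$. These two ranges have
opposite directions, so the chords match after the fold. The folded flap does
not reach $h_{a+1}$. Thus exactly the indices $h_a$ are creased, and the
resulting vector $\xi$ satisfies $L_j(\xi)\le0$ for all $j$.

Fold $v_0$ and make probes $1,\dots,D+1$. Just before each stage $s\ge1$, advance
the counter to
\[
\kappa(s)=N-(\text{number of costly stages after }s).
\]
If $j$ is the first round ending at or after $s$, then \eqref{cost} gives
\[
\kappa(s)\ge N-\sum_{i\ge j}C_i(\xi)=q(j-1)-2L_j(\xi)\ge\pi(s).
\]
Hence every pair folded just before stage $s$ has $g_i\ge s$. Between its two
chords lie an odd number of folded V-chords and an odd number of folded
H-chords. So the two valleys face the same way, and the fold is legal. The
memory is too far away to meet its line.

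The total number of folded memory chords is $(m-1)+m+2mn$, which is odd. So the
number of costly stages after $s$ has the parity of $M(s)+1+\mu(s)$. As
$\eta=1$ and $\lambda=\kappa$, equation \eqref{parity} holds. The first probe of
the stage encloses $\pi(s)-\pi(s-1)$ fewer folded chords, so its demand is met
too.

After stage $S$, the counter and all V-chords are folded. An even number of
V-chords lies between any two memory chords, so level memory chords still match.
The remaining chords lie on lines at unit spacing from the folded edge. We
finish by repeatedly folding along the line nearest this edge.
\end{proof}

\begin{lemma}\label{inf-onlyif}
If the pattern has a solution, the graph has an independent set of size $n'$.
\end{lemma}

\begin{proof}
Let round $j$ last from the end of the stage before it to its own last probe,
and let $\xi^j$ record the indices folded at its start. These vectors are
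nondecreasing in $j$. Call a round \emph{disturbed} if the chord $0$ or a memory
chord is folded during it. By Lemma~\ref{horder}, at most $B+r+2$ rounds are
disturbed.

In an undisturbed round, \eqref{parity} shows that $\lambda$ changes parity at
each costly stage. Since $\lambda$ is nondecreasing, it grows by at least
$C_j(\xi^j)$. (An incomplete setup only adds a costly stage.) At the start of
round $j$ we have $\lambda\ge q(j-1)$, and always $\lambda\le qm$. By
\eqref{cost}, each disturbed round saves at most $2q$, so
\[
\sum_{i=j}^m(L_i-L_{i+1})(\xi^i)\le q(B+r+2)<K .
\]
Since $L_{m+1}=0$, summation by parts gives, for every $j$,
\begin{equation}\label{abel}
L_j(\xi^j)+\sum_{i=j+1}^m\bigl(L_i(\xi^i)-L_i(\xi^{i-1})\bigr)<K .
\end{equation}

Let $I=\{a:\xi^{K+1}_{p_a}=1\}$. The terms with $i>K$ are nonnegative, because
these $L_i$ have nonnegative linear coefficients. A term with $i\le K$ is at
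least $-K$ times the number of newly folded indices $p_a$. So \eqref{abel} with
$j=1$ yields $K(n'-|I|)<K$, that is, $|I|\ge n'$.

For an edge $e$, take $j>K+1$ with $L_j=Kf_e$. Then \eqref{abel} yields
$f_e(\xi^j)\le0$, and hence $f_e(\xi^{K+1})\le0$. So $I$ is independent.
\end{proof}

Together, these lemmas prove our first result.

\begin{theorem}\label{thm-inf}
For every fixed nonzero rational slope, simple foldability of an orthogonal
mountain-valley pattern on a rectangle of that slope is strongly NP-complete in
the infinite one-layer, some-layers and all-layers models.
\end{theorem}

\begin{corollary}\label{cor-inf}
Infinite all-layers foldability of mountain-valley patterns is strongly
NP-complete (a) for orthogonal creases on an orthogonally convex orthogonal
polygon, and (b) for creases at multiples of $45^\circ$ on a square.
\end{corollary}

\begin{proof}
The argument above uses only that each row and column is a segment within
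distance $w$ of the midline. For (a), replace the strip by a fine staircase
polygon around the midline.

For (b), take a strip of slope $1$, whose length is an integer multiple of its
width. As in \cite{map}, pleat a square into this strip, and copy the chords to
all layers with matching directions. The pleats can be folded one at a time from
an edge. Each chord becomes a zigzag that meets every pleat. In a flat state,
the creases folded at such a meeting point are none, the two halves of the
pleat, or all four. So folding any part of a zigzag requires the whole zigzag
and all the pleats to be folded. One fold cannot crease all four creases at an
unfolded vertex. Hence the pleats come first, and what remains is the strip
problem.
\end{proof}

\section{Finite Simple Folds: Some-Layers and All-Layers}\label{sec-all}

In the finite models, distant chords on one line can be folded separately, so we
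must use collisions instead. We reduce from \textsc{3-Partition}, which is
strongly NP-complete \cite{gj}: given $n=3m$ integers $a_i\in(T/4,T/2)$ with sum
$mT$, can they be split into triples of sum $T$?

The strip consists of a \emph{frame} followed by a \emph{tail}. The tail has
only H-chords. Folding some of them reverses the vertical direction of parts of
the tail. We write $z$ for the total length of these parts, measured in the
coordinate $y$. Folding two consecutive chords at distance $a$ in an unreversed
part increases $z$ by $a$, and moves the rest of the tail vertically by $2a$.

\subsection{Construction}

Let $w=1$, and scale $T$ and the $a_i$ to be multiples of $100$. The tail
carries one pair of \emph{item chords} at distance $a_i$ for each $i$, with gaps
of $2mT$ between pairs. Let $\Lambda$ be the length of this zone, and put
$Z=1000\Lambda$. Call $z$ \emph{allowed} if $z\le mT$ and
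$z\bmod T\in\{0\}\cup[T/4,3T/4]$.

A \emph{corner} is a single chord. A \emph{hairpin} $P$ consists of an H-chord
and a V-chord at the same position; folding both sends the strip back along
itself. One of them, $P'$, has the same direction on both halves. The other,
$P''$, has opposite directions on its halves, so it can be folded only after
$P'$.

We specify the chords by the path of the midline when the frame is folded and
the tail is straight. Coordinates are in units of $Z$, and for hairpins the type
of $P'$ is listed first.
\[
\begin{array}{lll@{\qquad\qquad}lll}
\text{start}&(-1,-1)&&P_4&(-7,7)&\text{V, H}\\
C_1&(6,6)&\text{H}&C_4&(-2,2)&\text{H}\\
P_1&(12,0)&\text{V, H}&C_5&(1,5)&\text{V}\\
P_2&(0,12)&\text{H, V}&P_5&\approx(-1,7)&\text{V, H}\\
C_2&(1,11)&\text{V}&C_6&(2,4)&\text{H}\\
\text{comb}&\approx(0,10)\text{ to }(0,0)&\text{V's}&P_6&\approx(5,7)&\text{V, H}\\
C_3&\approx(0,0)&\text{V}&\text{items}&\approx(\frac12,\frac52)&\text{H's}\\
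P_3&(5,-5)&\text{H, V}&\text{end}&\approx(0,2)&
\end{array}
\]
The path runs down the left column and then down the right. In unscaled
coordinates, $C_3=(-3,3)$, $P_5=(-Z-\frac12,7Z+\frac12)$ and $P_6=(5Z+2,7Z+2)$.
The westmost point of the tail, its \emph{tip}, is at $(0.8,y_0)$, where
$y_0\approx2Z$. We call the first segment the \emph{head} and the segment
$P_1P_2$ the \emph{wall}.

The \emph{comb} is a southward zigzag from the line $y=x+10Z$ to the line
$y=x+6$. Each \emph{tooth} turns southeast at some $x=l$ and then southwest at
some $x=r$. A \emph{short} tooth has $-l,r\in(0.6,0.7)$. A \emph{long} tooth has
$-l\in(0.15,0.16)$ and $r\in(0.9,0.91)$. Use long teeth within distance about
$20$ of height $y_0+2z$, for each multiple $z\le\Lambda$ of $100$ that is not
allowed, and short teeth elsewhere. A tooth lowers $y-x$ by $2(r-l)$, so the
short teeth can be adjusted to end on the required line. Choose all the values
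$l$ and $r$ distinct; a polynomial denominator suffices.

A long tooth covers an interval of length more than $2.2$ on the line $x=0.8$,
and consecutive long teeth are less than $2.14$ apart. So when an even number of
item chords is folded, the end of the tail overlaps the comb precisely if $z$ is
not allowed. When an odd number is folded, the tip is near height $3Z$ and
misses the comb.

We require two properties of the directions. First, each $C_i$ is adjacent to
$P_i$ on the path, and the other segment at $P_i$ runs past $C_i$. If $P_i$ is
folded and $C_i$ is not, this segment overlaps the paper just beyond $C_i$, as
seen from $P_i$.
\begin{enumerate}
\item[(D1)] At this overlap, $C_i$ and $P_i''$ have equal signs.
\end{enumerate}
Second, if the whole frame except $P_6''$ is folded, the straight tail runs
northwest along $x+y=12Z+4$, just beside the wall. Let $p$ be a point of the wall
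beside the items, so $p\approx(Z/2,23Z/2)$.
\begin{enumerate}
\item[(D2)] In this state $C_6$, $P_6'$ and $P_6''$ have equal signs at $p$, and
every item chord has this same sign at points south of its line.
\end{enumerate}
For $C_6$ and $P_6''$, both properties say that the twists are equal, so they
are compatible. By (D2), all item chords have the same twist.

\subsection{Correctness}

\begin{lemma}\label{frame-all}
Directions satisfying (D1) and (D2) can be chosen so that the frame can be
folded by all-layers folds with the tail straight.
\end{lemma}

\begin{proof}
Fold one chord at a time, in the order
\[
C_1,\ P_1,\ C_2,\ P_2,\ \text{comb},\ C_3,\ P_3,\ C_4,\ C_5,\ P_5,\ P_4,\ C_6,\ P_6,
\]
taking the comb from north to south. Except at $P_2$ and $P_4$, the later side
of the current chord is straight. The folds $P_2'$ and $P_4'$ are free by (F1).
The chords $C_2,C_4,C_5,P_5$ are folded at about $(-1,13)$, $(-12,12)$,
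$(-15,9)$, $(-13,7)$, and the others at their final positions. The later side
misses the earlier side in all but the following cases.
\[
\begin{array}{lll}
\text{chord}&\text{later side before the fold}&\text{overlaps near}\\ \hline
P_2''&(0,12),(-1,11),\text{ then southeast}&(5,5)\\
\text{second chord of a tooth}&\text{southeast}&\text{its crossing with the head}\\
P_3''&\text{northeast from }(5,-5)&(11,1)\\
P_4''&(-7,7),(-2,12),(1,9),(-1,7),\text{ then northeast}&(0,10),(0,8),(2,10)\\
C_6&\text{southeast from }(2,4)&(3,3)
\end{array}
\]
In each row, all overlaps lie strictly on one side of the current line and
strictly on one side of the previous fold line. So no other layer crosses the
chord. By Lemma~\ref{sign}(b), the fold is collision-free if its sign at these
overlaps is opposite to that of the previous fold.

These requirements can all be met. Choose $P_6''$, which determines $C_6$,
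$P_6'$ and the items by (D2). Choose $P_4''$ to suit $C_6$, and the other $P_i''$
arbitrarily. Then choose $P_2',P_3',P_4'$ to suit them, the first chord of each
tooth to suit the second, and $C_1,\dots,C_5$ by (D1).
\end{proof}

\begin{lemma}\label{first-all}
In a some-layers solution, the whole frame is folded before any item chord.
\end{lemma}

\begin{proof}
By (D1) and Lemma~\ref{sign}(c), each $C_i$ is folded before $P_i''$. Consider
the last fold that creases a chord lying before $P_6$ on the strip. Among those
chords it can crease only $P_1'',\dots,P_5''$, a comb chord, or $C_6$. These have
distinct lines in the folded frame, so it creases just one of them.

The crossing of the head with $C_3P_3$ at the origin pins $P_1''$, $P_2''$ and
the comb. The crossing of the wall with $C_6P_6$ at $(5Z,7Z)$ pins $P_3''$,
$P_4''$ and $P_5''$. So the chord in question is $C_6$, and $P_6''$ is the last
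frame chord to be folded.

Suppose that some item chord is folded before $P_6''$. Just before $P_6''$ is
folded, let $c$ be the first folded item chord along the strip. At $c$ the tail
turns southwest, and it crosses the wall before reaching its next chord. The
folded chords between these two layers include only one item chord, $c$. The
most recently folded one is therefore $C_6$, $P_6'$ or $c$. Neither it nor
$P_6''$ shares its line with another chord between the layers. By (D2) their
signs agree, contradicting Lemma~\ref{sign}(c). Finally, a straight tail has no
item chord on the line of $P_6''$, so none is folded together with it.
\end{proof}

\begin{theorem}\label{thm-all}
For every fixed nonzero rational slope, simple foldability of an orthogonal
mountain-valley pattern on a rectangle of that slope is strongly NP-complete in
the finite some-layers and all-layers models.
\end{theorem}

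\begin{proof}
Given a partition, fold the frame by Lemma~\ref{frame-all}. Then fold the item
pairs, one triple after another. After each pair $z$ is allowed. So from the
items onward the tail never overlaps the frame, and since its chords are at
least $100$ apart, every item fold is free. This is an all-layers solution.

Conversely, take a some-layers solution. By Lemma~\ref{first-all}, the frame is
in place when the items are folded. A fold creasing several item chords would
rotate in opposite senses at consecutive ones, whereas their twists are equal.
So they are folded one at a time.

Suppose that $z$ is not allowed after an even number of these folds. Then more
folds remain, and the tail overlaps the comb south of all item lines. The
previous and next folds have equal signs there, contradicting
Lemma~\ref{sign}(c). Hence $z$ is allowed after every second fold.

As $z\le mT$ is less than the gap between pairs, the chords are folded pair by
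pair. Starting from a multiple of $T$, two pairs add less than $T$, and hence at
most $3T/4$. Three pairs then add an amount strictly between $3T/4$ and $5T/4$,
and hence exactly $T$. This yields the partition.
\end{proof}

\section{Finite Simple Folds: One-Layer}\label{sec-one}

One-layer folds cannot make a hairpin, because its chords cross. We replace
hairpins by narrow U-turns that are covered by another part of the strip. The
reduction is again from \textsc{3-Partition}, with $w=1$.

\subsection{Construction}

Put $\delta=1/1000$, and choose a unit $\lambda>0$, with $1/\lambda$ polynomially
bounded, small enough for the items below to fit. The tail carries three groups
of H-chords, at positions $t$ measured from a reference point on it.
\begin{itemize}
\item \emph{Items.} For each $i$ there is a valley, followed at distance
$a_i\lambda$ by a mountain. These chords lie at multiples of $\lambda$ in
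$[-\delta/2,0)$. The gaps between pairs, and from the last pair to $0$, are
$2mT\lambda$.
\item \emph{Chain.} With $Q=4n+4$, there are chords $c_1<\dots<c_{mQ+2}$ in
$(0,\lambda/8)$. Their gaps increase strictly, and the largest is less than
twice the smallest. Their directions repeat valley, mountain, mountain, valley.
\item \emph{Latch.} There is a valley $b_1$ at $\delta$ and a mountain $b_2$ at
$5\delta$.
\end{itemize}
The paper beyond $b_2$ is the \emph{last facet}. For $0\le j\le m$, let $t_j$ be
midway between $c_{jQ+1}$ and $c_{jQ+2}$. The rows in $(t_{j-1},t_j)$ form
\emph{stage} $j$. Let $z(t)$ be the reversed length of the tail before $t$, and
let $\varepsilon>0$ be half the smallest distance between tail chords.

We describe the folded frame in the coordinates $u=(x+y)/2$ and $v=(y-x)/2$, in
which the strip is axis-parallel and has width $1$. Put $L=1000$. The midline
starts at $(-2L,-\delta)$ and turns at the following chords.
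\[
\begin{array}{rll@{\qquad}rll@{\qquad}rll}
1&(40,-\delta)&\text{H}&10&(L,1^*)&\text{H}&19&(-L,-3\delta)&\text{H}\\
2&(40,-1-2\delta)&\text{V}&11&(1^*,1^*)&\text{V}&20&(-L,1-2\delta)&\text{V}\\
3&(35,-1-2\delta)&\text{H}&12&(1^*,-\frac12)&\text{V}&21&(-10,1-2\delta)&\text{H}\\
4&(35,-\varepsilon)&\text{H}&13&(-30,-\frac12)&\text{H}&22&(-10,-2)&\text{V}\\
5&(30,-\varepsilon)&\text{V}&14&(-30,1^*)&\text{V}&23&(-15,-2)&\text{H}\\
6&(30,-2)&\text{V}&15&(-1^*,1^*)&\text{V}&24&(-15,-\delta)&\text{H}\\
7&(25,-2)&\text{H}&16&(-1^*,5)&\text{V}&25&(-20,-\delta)&\text{H}\\
8&(25,-3\delta)&\text{V}&17&(50,5)&\text{H}&26&(-20,1)&\text{V}\\
9&(L,-3\delta)&\text{V}&18&(50,-3\delta)&\text{V}&&&
\end{array}
\]
The straight tail continues from chord $26$ to $(2L,1)$, with its reference
point at $(0,1)$. Let $s_i$ be the segment following chord $i$, and $s_0$ the
first segment. Chords $1,\dots,26$ all have twist $-1$ in this state. A tail
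chord has twist $+1$ if it is a valley and $-1$ otherwise.

Starred coordinates are perturbed by less than $\delta$ to accommodate two tiny
combs. To define them, translate the $(x,y)$ coordinates so that the reference
point is the origin. Row $t$ of the tail then has image
$[t-1,t+1]\times\{t-2z(t)\}$. For $1\le j\le m$ we place two V-chords:
\begin{itemize}
\item \emph{east tooth} $j$ lies on $x=t_{j-1}+1$, with its paper to the east
and its southern endpoint at height $-(2jT-1)\lambda$;
\item \emph{west tooth} $j$ lies on $x=t_j-1$, with its paper to the west and
its northern endpoint at height $-(2jT+1)\lambda$.
\end{itemize}
Chord $11$ is east tooth $1$, and from it the strip zigzags south through east
teeth $2,\dots,m$. Chord $15$ is west tooth $m$, and from it the strip zigzags
north through the other west teeth. Consecutive teeth determine the one V-chord
between them. The $2m-2$ \emph{extra} chords of each comb alternate valley and
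mountain.

No two chords cross. In the folded frame, two chords on a common line belong to
one comb and have overlapping images. The same overlap occurs for any two
collinear tail chords, and no frame chord is collinear with a tail chord. So a
one-layer fold that leaves a stretch of the frame in its final shape creases at
most one chord of that stretch, together with any adjoining tail. We use this
whenever we apply Lemma~\ref{sign}.

\begin{lemma}\label{window}
Let the frame be folded. If $z(0)=jT\lambda$, no row of stage $j$ overlaps the
frame. Otherwise every row of stage $j$ does.
\end{lemma}

\begin{proof}
The value $z(0)$ is a multiple of $\lambda$, and a row of stage $j$ has height
within $\lambda/8$ of $-2z(0)$. The row reaches past the lines of east teeth
$1,\dots,j$ and west teeth $j,\dots,m$, by less than $\lambda/8$, and reaches no
other tooth. If $z(0)<jT\lambda$ it meets east tooth $j$, and if
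$z(0)>jT\lambda$ it meets west tooth $j$.

If $z(0)=jT\lambda$, it passes at least $7\lambda/8$ south of those east teeth
and north of those west teeth. It therefore misses their facets, whose edges
have slope $\pm1$. The only other nearby segments are $s_0$ and $s_{18}$, and it
misses them because $z<\delta$ in the chain.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{one-if}
If the \textsc{3-Partition} instance has a partition, the pattern has a one-layer
solution.
\end{lemma}

\begin{proof}
First fold the extra chords of each comb in order. Each appears as a valley in
the top layer, with the moving paper on one side of its line, so these folds are
legal. They do not cover chords $11$ and $15$.

Next fold the groups $1$--$8$, $11$--$18$ and $21$--$26$, one after another.
Each group has length less than $200$ and an even number of chords of each type,
and the groups are more than $900$ apart. The following orders use only free
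folds. Coordinates are the untranslated $(x,y)$ of the table, with the group
placed in its final position.
\begin{itemize}
\item Fold $3,4,2,5,6,8$ by (F2), then $1$ by (F1), then $7$ by (F3).
Afterwards the only paper south of the line $y=23$ of chord $7$ is on $s_0$ and
has $x<25$, while all later paper has $x\ge25$.
\item Fold $11,12,14,15,16,18$ by (F2), then $13$ by (F1), then $17$ by (F3).
At $11$ and $15$ there are extra chords within distance $w$, but their zigzag
stays on its own side of the line, so (F2) still gives a free fold. Afterwards
the only paper north of $y=55$ is earlier paper with $x\ge51$, while all later
paper has $x<51$.
\item Fold $21,23,24,25$ by (F2), then $26$ by (F1), then $22$ by (F3).
Afterwards the only paper east of $x=-8$ is on the tail and has $y\ge-7$, while
all earlier paper has $y\le-9$.
\end{itemize}
Now fold $10$ and $19$ by (F2), and $20$ by (F1). Finally fold $9$ by (F3):
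afterwards only the tail lies east of its line, and there $y>L+1$, while all
earlier paper has $y<L+1$.

The part of the tail with $t>-\delta$ now overlaps only frame paper between
chords $9$ and $20$. For each such overlap, the most recently folded chord
between the layers is $20$, which has sign $-1$ there. So this part of the tail
is on top of the frame wherever they overlap. We maintain this property while
folding the tail in pairs.

Start with $(c_1,c_2)$. For $j=1,\dots,m$, fold the item pairs of the $j$th
triple, and then, in order, the pairs $(c_i,c_{i+1})$ with $i$ odd and $c_i$ in
stage $j$. End with $(b_1,b_2)$. When we come to a pair, the line of each of its
chords separates the earlier part of the tail from the later part.

If the pair is a valley followed by a mountain, fold it in that order. Each fold
lifts paper off the top and lays it on top.

Otherwise the pair is a mountain $c_i$ followed by a valley $c_{i+1}$. Fold the
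valley first, which lays the paper beyond it on top. The later side of $c_i$ now
extends north of its line only in the rows between $c_i$ and $2c_{i+1}-c_i$.
These rows belong to stage $j$, and $z(0)=jT\lambda$. By Lemma~\ref{window} they
miss the frame, and no earlier tail paper is that far north. So they can sink
while the rest of the later side rises, and $c_i$ can be folded. Only these rows
land underneath, and by the same lemma they still miss the frame.
\end{proof}

For the converse we first list some overlaps of the completely folded strip,
with the chords that they pin. In this state the last facet has
$4\delta<z<5\delta$, and $b_2$ is the southernmost tail chord.
\begin{equation}\label{pins}
\begin{array}{ll}
\text{overlap}&\text{pinned chords}\\ \hline
s_0\text{ and }s_{18}&3\text{--}8,\ 11\text{--}16,\text{ both combs}\\
s_{14}\text{ and the tail before the items}&21\text{--}24\\
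s_{12}\text{ and }s_{18}&\text{the west comb}\\
s_{10}\text{ and the last facet}&17,\ 18,\text{ the extra chords of the east comb}\\
s_{18}\text{ and the last facet}&\text{all tail chords except }b_2
\end{array}
\end{equation}

The four U-turns $(1,2)$, $(9,10)$, $(19,20)$ and $(25,26)$ each have a
\emph{cover}: respectively $s_8$, the last facet, $s_0$ and $s_{20}$. The cover
passes across part of each of the two chords and continues beyond them. The
\emph{loop} of a U-turn is the set of chords strictly between it and its cover.

\begin{lemma}\label{uturn}
In a one-layer solution, both chords of each U-turn are folded before its loop
is completely folded.
\end{lemma}

\begin{proof}
Let $r$ be the last chord of the loop to be folded. It is not an extra chord or
a tail chord other than $b_2$. For $(19,20)$ this follows from the first line of
\eqref{pins}, and for $(9,10)$ from the last three lines. The other two loops
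contain no such chords. So, with the loop in its final position, $r$ has twist
$-1$.

Let $c'$ be the chord of the U-turn adjacent to the loop, and let $c$ be the
other. Suppose that $c'$ is folded after $r$. Just before its fold, $c'$ is in
its final position, and the paper continues flat beyond it, where it overlaps
the cover. For $(1,2)$ and $(9,10)$, this overlap is north or east of the lines
of both $r$ and $c'$. For the other two U-turns it is south or west of both.
Their twists are equal, so this contradicts Lemma~\ref{sign}(c).

Hence $c'$ is folded before $r$. Then $c$ is in its final position once $r$ is
folded, and the same argument applies to $c$.
\end{proof}

\begin{lemma}\label{first-one}
In a one-layer solution, the whole frame is folded before any tail chord.
\end{lemma}

\begin{proof}
Let $r$ be the last frame chord folded. By Lemma~\ref{uturn} and the first two
lines of \eqref{pins}, $r\in\{9,10,17,18\}$.

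With the frame folded, the last facet overlaps $s_{10}$ north of all tail lines
if an even number of tail chords is folded. If the number is odd, it crosses
$s_0$ south of all tail lines. By Lemma~\ref{sign}(c), the folds after $r$
therefore have alternating twists. If there are any such folds, the last is
$b_2$ by the last line of \eqref{pins}, and so it has twist $-1$.

Suppose that $k>0$ tail chords are folded before $r$.

If $k$ is odd, an odd number remain. Chord $r$ has sign $+1$ where the last
facet crosses $s_0$. The next chord folded has sign $-1$ there, and hence twist
$+1$. By alternation the last has twist $+1$, a contradiction.

If $k$ is even, the overlap with $s_{10}$ pins $17$ and $18$, so $r\in\{9,10\}$.
By Lemma~\ref{uturn}, a positive even number of tail chords remain. The last
facet has $\varepsilon<z<6\delta$, so it overlaps $s_4$, north of all tail
lines. Chord $r$ has sign $+1$ there, so the next chord folded has twist $-1$.
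Again the last has twist $+1$, a contradiction.
\end{proof}

\begin{lemma}\label{one-onlyif}
If the pattern has a one-layer solution, the \textsc{3-Partition} instance has a
partition.
\end{lemma}

\begin{proof}
Let $i$ be even, so that $c_i$ and $c_{i+1}$ have equal twists. We claim that
$c_{i+1}$ is folded after both $c_i$ and $c_{i-1}$. If it were folded before
$c_i$, the longer gap following it would extend past $c_i$. If it were folded
after $c_i$ but before $c_{i-1}$, the flat paper preceding $c_i$ would extend
past $c_{i+1}$, because any two gaps are together longer than one. In either
case there is an overlap on the same side of the lines of $c_i$ and $c_{i+1}$,
contradicting Lemma~\ref{sign}(c). By induction, each odd-numbered chain chord is
folded after all chain chords of smaller number.

Next we show that for each $j$, at some time $z(0)=jT\lambda$. Suppose not. By
Lemmas~\ref{first-one} and~\ref{window}, every row of stage $j$ overlaps the
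frame throughout the folding of the tail. The stage contains $2n+1$ triples
$c_{i-1},c_i,c_{i+1}$ with $i$ even.

In each triple, $c_{i-1}$ is folded before $c_i$. Otherwise the row
$2c_i-c_{i-1}$ would overlap the frame on the line of $c_{i-1}$ when that chord
is folded, contradicting Lemma~\ref{sign}(a). So the $2n+1$ time intervals
between the folds of $c_i$ and $c_{i+1}$ are disjoint. There are only $2n$ item
chords, so one interval contains no item fold.

For this $i$, just before $c_{i+1}$ is folded, $c_i$ is the most recently folded
of all chords preceding it on the strip. The paper just beyond $c_{i+1}$
overlaps the frame, on the same side of both lines. The twists are equal, which
contradicts Lemma~\ref{sign}(c).

When $z(0)=jT\lambda$, none of the gaps of length $2mT\lambda$ is reversed. So
the folded item chords form complete pairs, and their numbers $a_i$ sum to $jT$.
Folded chords stay folded, so these sets are nested for $j=1,\dots,m$. Their
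successive differences have sum $T$, and hence are the required triples.
\end{proof}

Lemmas~\ref{one-if} and~\ref{one-onlyif} settle the last model.

\begin{theorem}\label{thm-one}
For every fixed nonzero rational slope, simple foldability of an orthogonal
mountain-valley pattern on a rectangle of that slope is strongly NP-complete in
the finite one-layer model.
\end{theorem}

\section{Conclusion}

For orthogonal mountain-valley patterns on rectangles of a fixed rational slope,
the complexity is now known in all six models. The problem is polynomial when
the rectangle is parallel to the creases, and strongly NP-complete otherwise.

Our rectangles are long and thin, and the proofs use this. We do not know the
complexity for orthogonal patterns on a tilted square, or on other convex shapes
of bounded aspect ratio. The finite reductions also depend on the prescribed
directions, so unassigned patterns on a tilted rectangle remain open in those
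models. Finally, rotating Theorem~\ref{thm-one} gives one-layer hardness for an
axis-parallel rectangle with $45^\circ$ creases, but it does not answer the
corresponding question of \cite{map} for a square.

\end{document}
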